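\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

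\title{Nilpotent groups which are not almost convex\\ for any generating set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we use blow-ups of Carnot norms to study Cannon's almost convexity. We show that if a virtually nilpotent group is almost convex, then all horoballs in its asymptotic cone are connected. We then find Carnot groups which have a disconnected horoball for every polyhedral norm. This gives nilpotent groups of every class $c\geq 2$ which are not almost convex for any finite generating set; to our knowledge they are the first such examples. They include the lattices in filiform groups of the first kind of dimension at least $4$ and the free nilpotent group of rank $2$ and class $3$. We also classify, up to commensurability, the almost convex nilpotent groups of Hirsch length at most $5$, and we show that all of our examples satisfy Po\'enaru's weaker convexity condition.
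\end{abstract}

\section{Introduction}

A Cayley graph is \emph{almost convex} if any two nearby points of a ball can be joined by a path of bounded length which stays inside the ball. Cannon \cite{Can} introduced this condition because it gives an efficient way to build the Cayley graph from a finite amount of data. Hyperbolic groups and virtually abelian groups are almost convex for every finite generating set. Lattices in Sol and the nonabelian solvable Baumslag--Solitar groups of exponential growth are almost convex for none \cite{CFGT, MS}.

Nilpotent groups have been a test case for the condition since the 1980s. Shapiro \cite{Sha} proved that the Heisenberg group $H_3(\Z)$ is almost convex in its standard generators, and Shapiro and Stein \cite{SS} found almost convex generating sets for the fundamental groups of all closed Nil $3$-manifolds. Thiel \cite{Thi} discovered that the property depends on the generators: the higher Heisenberg groups are not almost convex in their standard generators, but they are in others. Duchin and Shapiro \cite{DS} showed that $H_3(\Z)$ is almost convex for every generating set. In each of these cases, some choice of generators works. There is also a weaker condition, due to Po\'enaru \cite{Poe}, in which the connecting path may have length sublinear in the radius; see \cite{EH} for the hierarchy of such conditions. These results leave two questions, for which we know of no earlier answer:
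\begin{enumerate}
\item Is every finitely generated nilpotent group almost convex for some finite generating set?
\item Does every group satisfying Po\'enaru's condition have an almost convex generating set?
\end{enumerate}
We will show that the answer to both is no.

The difficulty is that one must treat all word metrics at once, and we do this by passing to horofunctions. Fisher \cite{Fis}, building on his work with Nicolussi Golo \cite{FNG}, studies horofunctions of Carnot groups as blow-ups of the norm at points of the unit sphere. For layered sup norms he finds that a blow-up sees only the first layer of the grading and is assembled from linear functions, whose coefficients are computed from the base point. We carry this idea over to the sub-Finsler metrics which arise as asymptotic cones. We look for base points at which two linear pieces are opposite to each other, so that the blow-up decreases on both sides of a hyperplane but not along it. Our first result says that this cannot happen in an almost convex group.

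\begin{thma}
Let $\Gamma$ be a virtually nilpotent group with finite generating set $S$, and let $(G,d)$ be the asymptotic cone of its word metric. If $(\Gamma,S)$ is almost convex, then every horoball in $(G,d)$ is connected.
\end{thma}

We find such base points, for every polyhedral norm, in two kinds of Carnot groups. The first kind has an abelian normal subgroup of codimension one and includes the filiform groups considered in \cite{Fis}. The second is the Cartan group.

\begin{thmb}
Let $\Gamma$ be a finitely generated group which is quasi-isometric to either
\begin{enumerate}[(i)]
\item $\Z^n\rtimes_A\Z$, where $A\in GL_n(\Z)$ is unipotent and $\rank(A-I)\geq 2$, or
\item the free nilpotent group of rank $2$ and class $3$.
\end{enumerate}
Then $\Gamma$ is not almost convex for any finite generating set. On the other hand, if $A$ is unipotent and $\rank(A-I)\leq 1$, then $\Z^n\rtimes_A\Z$ is almost convex for some finite generating set.
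\end{thmb}

A single Jordan block of size $c\geq3$ gives a filiform example of class $c$. The smallest of these is the discrete Engel group, of Hirsch length $4$. Two Jordan blocks of size $2$ give an example of class $2$ and Hirsch length $5$. In low dimensions, these methods account for every group.

\begin{thmc}
A finitely generated nilpotent group of Hirsch length at most $5$ is commensurable to an almost convex group if and only if its commutator subgroup is virtually cyclic.
\end{thmc}

The bound $5$ cannot be raised, since $H_3(\Z)\times H_3(\Z)$ is almost convex. Our last result, combined with Theorem B, answers the second question.

\begin{thmd}
Every finitely generated virtually nilpotent group satisfies Po\'enaru's condition for every finite generating set.
\end{thmd}

Besides the blow-up method, we borrow several ideas. Reordering two excursions, so that a connecting path is forced to cross a subgroup, is the mechanism of \cite{CFGT} for Sol. The link between almost convexity and connectedness of horoballs in the Cayley graph itself is discussed by Salo \cite{Sal}. The loops of Section~\ref{sec:abelian} are lifts of Busemann's isoperimetrix \cite{Bus}, and the loop of Section~\ref{sec:cartan} is a polygonal version of the figure-eight elastica from sub-Riemannian geometry \cite{AS}. The theorems of \cite{Fis} concern a different class of norms, so we prove all of our blow-up estimates directly.

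\section{Background and notation}

\subsection{Almost convexity}\label{sec:AC}

Let $\Gamma$ be a group with finite symmetric generating set $S$ and word metric $d_S$, and let $B(n)$ be the closed ball of radius $n$ about the identity. Let $c_k(n)$ be the least number $N$ such that any $g,h\in B(n)$ with $d_S(g,h)\leq k$ are joined by an edge path of length at most $N$ with all vertices in $B(n)$. The pair $(\Gamma,S)$ is \emph{almost convex} if $c_k$ is bounded for each $k$. It is equivalent to test only pairs on the sphere of radius $n$, and only $k=2$ \cite{Can}. The pair satisfies \emph{Po\'enaru's condition} if $c_k(n)=o(n)$ for each $k$. We call $\Gamma$ almost convex if $(\Gamma,S)$ is almost convex for some $S$.

A direct product of two almost convex groups is almost convex for the union of the generating sets. Indeed, let $(g_1,g_2)$ and $(h_1,h_2)$ be nearby points of $B(n)$, labeled so that $h_1$ is no longer than $g_1$. Then $(h_1,g_2)\in B(n)$, and we can change one coordinate at a time.

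\subsection{Carnot groups and asymptotic cones}

Let $G$ be a simply connected Lie group with stratified Lie algebra $\g=V_1\oplus V_2\oplus\cdots$, so that $[V_1,V_j]=V_{j+1}$. The dilation $\delta_t$ multiplies $V_j$ by $t^j$. There is a natural homomorphism $G\to V_1$, through which we regard every element of $V_1^*$ as a function on $G$.

A Lipschitz path $\gamma$ in $V_1$ starting at $0$ lifts to a unique horizontal path in $G$ starting at $e$. We identify the two, and by the \emph{endpoint} of $\gamma$ we mean the endpoint of its lift. Given a norm $\norm{\cdot}$ on $V_1$, let $|a|$ be the least length of a path with endpoint $a$. Then $d(a,b)=|a^{-1}b|$ is a proper, geodesic, left-invariant metric with $|\delta_ta|=t|a|$. We always assume that the norm is \emph{polyhedral}, meaning that its unit ball $P$ is a polytope.

\begin{theorem}[Pansu \cite{Pan83}]\label{thm:pansu}
Let $\Gamma$ be virtually nilpotent with finite generating set $S$. Let $G$ be the stratified group whose Lie algebra is the associated graded algebra of the real Malcev Lie algebra of a torsion-free nilpotent subgroup of finite index. There is a polyhedral norm on $V_1$ such that $(\Gamma,\frac1n d_S,1)$ converges to $(G,d,e)$ in the pointed Gromov--Hausdorff topology.
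\end{theorem}

For nilpotent $\Gamma$, the polytope $P$ is the convex hull of the projection of $S$. For the virtually nilpotent case, see also \cite{Bre} and the description of the polytope in \cite[Sections 4 and 5]{BB}. We fix maps $\varphi_n:\Gamma\to G$ with $\varphi_n(1)=e$ which realize the convergence. Thus, for each $R$,
\[
d(\varphi_n(g),\varphi_n(h))=\tfrac1n d_S(g,h)+o(1)\quad\text{uniformly for } g,h\in B(Rn),
\]
and every point of $G$ is a limit of points $\varphi_n(g_n)$ with $d_S(1,g_n)=O(n)$.

By theorems of Gromov \cite{Gro} and Pansu \cite{Pan89}, a finitely generated group quasi-isometric to $\Gamma$ is again virtually nilpotent and has the same stratified group $G$. Its norm may be different.

\subsection{Horofunctions and blow-ups}

A \emph{horofunction} on $G$ is a locally uniform limit of functions $d(b_j,\cdot)-d(b_j,e)$ with $|b_j|\to\infty$, and a \emph{horoball} is a set $\{f\leq c\}$ with $f$ a horofunction. By the Arzel\`a--Ascoli theorem and a diagonal argument, the set of horofunctions is compact. For $a\in G$ and $t>0$, put
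\[
f_{a,t}(u)=\frac{|a\,\delta_tu|-|a|}{t}=d(b,u)-d(b,e),\qquad\text{where } b=\delta_{1/t}a^{-1}.
\]
If $a_j\to a\neq e$ and $t_j\to0$, then a subsequence of $f_{a_j,t_j}$ converges. Its limit is a \emph{blow-up} of the norm at $a$, and the formula shows that it is a horofunction; see \cite[Lemma 2.3]{FNG} and \cite{Fis}.

\subsection{Convex geometry}\label{sec:convex}

Let $P^\circ\subset V_1^*$ be the dual unit ball. We say that $\ell\in P^\circ$ \emph{norms} a vector $v\in V_1$ if $\ell(v)=\norm v$. Given independent $x,\eta\in V_1^*$ and a point $\tau$ in the interior of $P^\circ$, consider the planar section
\[
W=\{(p,s)\in\R^2\mid px+s\eta+\tau\in P^\circ\}.
\]
We identify $(p,s)$ with the covector $px+s\eta+\tau$, and we draw $p$ horizontally and $s$ vertically. The set $W$ is a convex polygon with the origin in its interior. We denote its area by $|W|$ and write
\[
W=\{(p,s)\mid s_-\leq s\leq s_+,\ p_-(s)\leq p\leq p_+(s)\},\qquad w=p_+-p_-.
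\]

If a point of $W$ norms $v\neq0$, then $(x(v),\eta(v))$ is an outer normal to $W$ at that point. It is nonzero because $\tau(v)<\norm v$. Conversely, every outer normal to an edge $E$ of $W$ has the form $(x(v),\eta(v))$ for a vector $v$ which is normed by all points of $E$. To see this, extend the line through $E$ to a supporting hyperplane of $P^\circ$. This hyperplane does not contain the plane of $W$, since $\tau$ is an interior point, so a positive multiple of its outer normal is the required $v$.

\section{Horoballs in general Carnot groups}

We begin with Theorem A. The point is that when a path is pushed into smaller and smaller balls, its length may grow exponentially but its diameter grows only linearly.

\begin{lemma}\label{lem:push}
If $(\Gamma,S)$ is almost convex, then there is a constant $K$ such that any $g,h\in B(n)$ are joined by a path in $B(n)$ which stays within distance $K\,d_S(g,h)$ of $g$.
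\end{lemma}

\begin{proof}
Let $N=\sup_n c_3(n)$ and $m=d_S(g,h)$. A geodesic from $g$ to $h$ lies in $B(n+m)$. Suppose we have a path from $g$ to $h$ in $B(k+1)$, where $k\geq n$. Replace each vertex outside $B(k)$ by one of its neighbors in $B(k)$. Consecutive points of the new sequence are at distance at most $3$, so we can join them in $B(k)$ by paths of length at most $N$. The resulting path lies within distance $N+1$ of the old one. Repeating this $m$ times proves the lemma with $K=N+2$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We claim that for all $b,u,u'\in G$ there is a compact connected set $C$ containing $u$ and $u'$ such that
\begin{equation}\label{eq:continuum}
d(b,\cdot)\leq\max\{d(b,u),d(b,u')\}\quad\text{and}\quad d(u,\cdot)\leq K\,d(u,u')\qquad\text{on } C.
\end{equation}
By left-invariance we may take $b=e$. Choose $g_n,h_n\in\Gamma$ of length $O(n)$ with $\varphi_n(g_n)\to u$ and $\varphi_n(h_n)\to u'$. Apply Lemma~\ref{lem:push} in the smallest ball about the identity which contains $g_n$ and $h_n$. The images under $\varphi_n$ of the resulting paths are uniformly bounded chains whose steps tend to zero. A subsequence therefore converges in the Hausdorff metric to a compact connected set, and this set satisfies \eqref{eq:continuum}.

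Now let $f=\lim_j\,(d(b_j,\cdot)-d(b_j,e))$ be a horofunction, and let $u,u'\in\{f\leq c\}$. The sets $C_j$ given by the claim for $b=b_j$ lie in a fixed compact ball. Any Hausdorff limit of a subsequence is connected and contains $u$ and $u'$, and on it we have $f\leq\max\{f(u),f(u')\}\leq c$.
\end{proof}

\subsection{Two-sided horofunctions}

Fix a nonzero $x\in V_1^*$. The subgroup $M=\{a\in G\mid x(a)=0\}$ separates $G$ into two half-spaces. We call a horofunction $f$ \emph{two-sided} if there are points $u_+,u_-\in G$ with
\[
|u_\pm|\leq1,\qquad \pm x(u_\pm)\geq0,\qquad f(u_\pm)\leq-1.
\]

\begin{lemma}\label{lem:wall}
Suppose that $f_1,f_2,\dots$ are two-sided horofunctions and that $\liminf_i f_i(u)\geq0$ for every $u\in M$. Then $G$ has a disconnected horoball.
\end{lemma}

\begin{proof}
By compactness, a subsequence converges to a two-sided horofunction $f$ with $f\geq0$ on $M$. The horoball $\{f\leq-1\}$ misses $M$ and meets both half-spaces.
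\end{proof}

\begin{lemma}\label{lem:twosided}
Let $f=\lim_j f_{a_j,t_j}$ be a blow-up with $a_j\in M$. Suppose that for each $j$ and each sign $\pm$ there is a path with endpoint $a_j$ and length $|a_j|+o(t_j)$ whose final segment of length $t_j$ lies in $\{\pm x\geq0\}$. Then $f$ is two-sided.
\end{lemma}

\begin{proof}
Write the initial point of the final segment as $a_j\,\delta_{t_j}u_j$. Then $|u_j|\leq1$, $\pm x(u_j)\geq0$, and $f_{a_j,t_j}(u_j)\leq-1+o(1)$. Take $u_\pm$ to be a limit point of the $u_j$.
\end{proof}

\subsection{A lower bound for length}

All of our lower bounds on blow-ups come from the next inequality. We use the notation of Section~\ref{sec:convex}, and we write $\dot x$, $\dot\eta$, $\dot\tau$ for the values of $x$, $\eta$, $\tau$ on the velocity $\dot\gamma$.

\begin{lemma}\label{lem:calibration}
Let $\gamma$ be a path with endpoint in $M$, let $I$ be the range of $x$ along $\gamma$, and let $F:I\to[s_-,s_+]$ be continuous. Then
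\[
\len(\gamma)\geq\int_I w(F(\xi))\,d\xi+\int_\gamma F(x)\,d\eta+\int_\gamma d\tau.
\]
Suppose that equality holds and that $w\circ F>0$ on the interior of $I$. Then $x$ takes almost every value in $I$ exactly twice. Moreover, for each sign and at almost every time with $\pm\dot x\geq0$, the point $(p_\pm(F(x)),F(x))$ norms $\dot\gamma$.
\end{lemma}

\begin{proof}
Evaluating the covector $(p_\pm(F(x)),F(x))$ on $\dot\gamma$ when $\pm\dot x\geq0$, we get
\[
\norm{\dot\gamma}\geq\tfrac12(p_++p_-)(F(x))\,\dot x+\tfrac12w(F(x))\,|\dot x|+F(x)\dot\eta+\dot\tau.
\]
The first term integrates to zero because $x$ starts and ends at $0$. By the area formula, the second integrates to $\frac12\int_I w(F(\xi))N(\xi)\,d\xi$, where $N(\xi)$ counts the times at which $x=\xi$. Since $N\geq2$ on the interior of $I$, both statements follow.
\end{proof}

\section{Groups with an abelian normal subgroup of codimension one}\label{sec:abelian}

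In this section we prove the following.

\begin{prop}\label{prop:abelian}
Suppose that $\g$ has an abelian ideal of codimension one and that $\dim[\g,\g]\geq2$. Then $G$ has a disconnected horoball for every polyhedral norm.
\end{prop}

The ideal contains $[\g,\g]$, so it has the form $Y\oplus V_2\oplus V_3\oplus\cdots$ for a hyperplane $Y\subset V_1$. Choose $x\in V_1^*$ with kernel $Y$, choose $X\in V_1$ with $x(X)=1$, and let $D$ be the restriction of $\ad_X$ to the ideal. The subgroup $M$ is abelian, and we identify it with its Lie algebra, so that $G=M\rtimes\R$. If $\gamma=xX+y$ with $y\in Y$, and if $x$ returns to $0$, then the endpoint of $\gamma$ is
\[
\int_\gamma e^{xD}\,dy\in M.
\]

Let $U_k\subset V_1^*$ be the space of functionals which vanish on $X$ and on $Y\cap\ker D^k$. Since $D^k$ maps $Y$ onto $V_{k+1}$, we have $\dim U_k=\dim V_{k+1}$. The formula for the endpoint shows that for $\eta\in U_k$ and $j\leq k$, the moment $\int_\gamma x^j\,d\eta$ is a linear function of the $V_{j+1}$-component of the endpoint.

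\subsection{Two geodesics with the same endpoint}

Fix a nonzero $\eta\in U_1$ and a point $\tau$ in the interior of $P^\circ$, and form the polygon $W$. If $\gamma$ has endpoint in $M$ and $x$ is not constant along $\gamma$, then the range of $x$ can be written uniquely as $[m+rs_-,\,m+rs_+]$ with $r>0$. We call $m=m(\gamma)$ the \emph{center} of $\gamma$. With $F(\xi)=(\xi-m)/r$, Lemma~\ref{lem:calibration} reads
\begin{equation}\label{eq:wulff}
\len(\gamma)\geq r|W|+\frac1r\left(\int_\gamma x\,d\eta-m\int_\gamma d\eta\right)+\int_\gamma d\tau.
\end{equation}

We now build a path for which equality holds. Orient $\partial W$ counterclockwise. An edge $E$ from $(p,s)$ to $(p',s')$ has outer normal $(s'-s,\,p-p')$. Choose a vector $v_E$ which is normed by all points of $E$ and has $(x(v_E),\eta(v_E))=(s'-s,\,p-p')$. Let a point $(p,s)$ run once around $\partial W$, starting from $(p_+(0),0)$. Let $\sigma$ be the path in $V_1$ which moves by a given fraction of $v_E$ while $(p,s)$ crosses that fraction of $E$. Along $\sigma$ we have $x=s$ and $d\eta=-dp$, and $(p,s)$ norms the velocity. The endpoint $a$ of $\sigma$ therefore lies in $M$, and
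\begin{equation}\label{eq:loop}
m(\sigma)=0,\qquad\int_\sigma d\eta=0,\qquad\int_\sigma x\,d\eta=|W|,\qquad\len(\sigma)=2|W|+\tau(a).
\end{equation}

By \eqref{eq:wulff}, any path with endpoint $a$ has length at least $(r+r^{-1})|W|+\tau(a)$. So $\sigma$ is a geodesic, and every geodesic to $a$ has $r=1$ and gives equality in Lemma~\ref{lem:calibration}.

The path $\sigma$ consists of an excursion in $\{x\geq0\}$ followed by an excursion in $\{x\leq0\}$. Each excursion represents an element of the abelian group $M$. Taking them in the opposite order, we get a second geodesic to $a$, which arrives from the other side of $M$.

\begin{ex}
In the Engel group with the $\ell^1$ norm on $V_1=\R^2$, take $\eta$ to be the second coordinate and $\tau=0$. Then $W=[-1,1]^2$, and the two geodesics are the squares in the left panel of Figure~\ref{fig:loops}. In the Heisenberg group one could slide these squares horizontally without changing the endpoint. In the Engel group, sliding changes the third layer. This is the difference that we will exploit.
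\end{ex}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\draw[dashed,gray] (0,-2.4) -- (0,2.4) node[above,black] {$x=0$};
\draw[thick,blue,->] (0,.04) -- (1,.04) -- (1,2) -- (-1,2) -- (-1,.04) -- (-.15,.04);
\draw[thick,red,->] (0,-.04) -- (-1,-.04) -- (-1,-2) -- (1,-2) -- (1,-.04) -- (.15,-.04);
\fill (0,0) circle (.07);
\begin{scope}[xshift=7cm,scale=2.4]
\draw[dashed,gray] (-.5,-1) -- (-.5,1) node[above,black] {$x=-x_0$};
\draw[thick] (-.5,-.5) -- (.5,.5) -- (1,0) -- (.5,-.5) -- (-.5,.5) -- (-1,0) -- cycle;
\draw[thick,->] (0,0) -- (.3,.3);
\draw[thick,->] (0,0) -- (-.3,.3);
\fill[blue] (-.5,-.5) circle (.035);
\fill[red] (-.5,.5) circle (.035);
\end{scope}
\end{tikzpicture}
\caption{Left: two geodesics to the same point of the Engel group, for the $\ell^1$ norm. Right: the figure-eight of Section~\ref{sec:cartan} for the $\ell^\infty$ norm, with its two base points.}\label{fig:loops}
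\end{figure}

\subsection{The blow-up at a pinned point}

We say that $a$ is \emph{pinned} if every geodesic from $e$ to $a$ has center $0$.

\begin{lemma}\label{lem:pinned}
If $a$ is pinned, then there is a two-sided horofunction $f$ with $f\geq\tau$ on $M$.
\end{lemma}

\begin{proof}
Let $f$ be a limit of $f_{a,t}$ along a sequence $t\to0$. It is two-sided by Lemma~\ref{lem:twosided}, applied to the two geodesics above. Fix $u\in M$, and let $\gamma_t$ be a geodesic to $a\,\delta_tu$. The higher layers of $\delta_tu$ are $O(t^2)$, so
\[
\int_{\gamma_t}d\eta=t\eta(u),\qquad\int_{\gamma_t}x\,d\eta=|W|+O(t^2),\qquad\int_{\gamma_t}d\tau=\tau(a)+t\tau(u).
\]
Every subsequence of the $\gamma_t$ has a further subsequence converging uniformly to a geodesic to $a$. Since $a$ is pinned, it follows that $m(\gamma_t)\to0$. The expression in parentheses in \eqref{eq:wulff} is thus $|W|+o(t)$, and the AM--GM inequality gives
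\[
|a\,\delta_tu|\geq2\sqrt{|W|\,(|W|+o(t))}+\tau(a)+t\tau(u)=|a|+t\tau(u)+o(t).\qedhere
\]
\end{proof}

To find pinned points, we compare the moments of different geodesics to $a$. For such a geodesic $\gamma$ and for $\phi\in V_1^*$, define a signed measure $\mu_\phi$ on $[s_-,s_+]$ by
\[
\int h\,d\mu_\phi=\int_\gamma h(x-m(\gamma))\,d\phi .
\]

\begin{lemma}\label{lem:rigid}
\begin{enumerate}[(a)]
\item The measure $\mu_\eta$ does not depend on the geodesic $\gamma$.
\item Suppose that $\tau=\eps\theta$ with $\theta\notin\Span(x,\eta)$, and that the plane $\tau+\Span(x,\eta)$ contains no vertex of the polytope $Q=P^\circ\cap\Span(x,\eta,\theta)$. Then $\mu_\theta$ does not depend on $\gamma$ either.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=x-m(\gamma)$ along $\gamma$. We use the equality case of Lemma~\ref{lem:calibration}. For bounded Borel $h$ we have $\int h(s)\dot x\,dt=0$ and $\int h(s)|\dot x|\,dt=2\int_{s_-}^{s_+}h$. Hence $s$ pushes the positive and negative parts of $\dot x\,dt$ each forward to Lebesgue measure on $[s_-,s_+]$.

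(a) At almost every time with $\dot x\neq0$, the number $s$ is not the height of a vertex of $W$. Then $\dot\gamma$ is normed by an interior point of an edge $E$, which is determined by $s$ and the sign of $\dot x$, and $\dot\eta/\dot x=\eta(v_E)/x(v_E)$. So the contribution of these times to $\mu_\eta$ is independent of $\gamma$.

At almost every time with $\dot x=0$ and $\dot\gamma\neq0$, the outer normal $(0,\dot\eta)$ is vertical, so $s=s_\pm$ and $\pm\dot\eta>0$. These times contribute an atom of mass $\alpha_+\geq0$ at $s_+$ and an atom of mass $-\alpha_-\leq0$ at $s_-$. By \eqref{eq:loop}, the measure $\mu_\eta$ has total mass $0$ and first moment $|W|$. These two equations determine $\alpha_+$ and $\alpha_-$.

(b) An interior point of an edge $E$ of $W$ lies in the relative interior of a proper face of $Q$, and this face contains $E$. It is not an edge of $Q$, since its vertices would then lie in the plane. So it is a facet. Consequently, if $v\neq0$ is normed by an interior point of $E$, then $(x(v),\eta(v),\theta(v))$ is a positive multiple of $(x(v_E),\eta(v_E),\theta(v_E))$. As in (a), the contribution to $\mu_\theta$ of the times with $\dot x\neq0$ is independent of $\gamma$.

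Now consider the times with $\dot x=0$ and $s=s_\pm$. If $W$ has an edge at height $s_\pm$, then $\dot\gamma$ is normed by both endpoints of this edge, hence by its midpoint. These times then contribute an atom whose mass is a fixed multiple of $\alpha_\pm$. If $W$ has no such edge, then $\alpha_\pm=0$ for $\sigma$, and hence for $\gamma$. In that case $\dot\gamma=0$ at almost all of these times.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:abelian}}

Since $\dim[\g,\g]\geq2$, one of the following two cases occurs.

\medskip\noindent\underline{Case 1:} Suppose that $V_3\neq\{0\}$. Choose a nonzero $\eta\in U_2\subset U_1$ and take $\tau=0$. For a geodesic $\gamma$ to $a$ with center $m$,
\[
\int_\gamma x^2\,d\eta=\int(s+m)^2\,d\mu_\eta(s)=\int s^2\,d\mu_\eta(s)+2m|W|.
\]
The left side depends only on $a$, because $\eta\in U_2$. Comparing with $\sigma$ and using Lemma~\ref{lem:rigid}(a), we get $m=0$. So $a$ is pinned, and Lemmas~\ref{lem:pinned} and~\ref{lem:wall} give a disconnected horoball.

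\medskip\noindent\underline{Case 2:} Suppose that $\dim V_2\geq2$, so that $\dim U_1\geq2$. The polytope $P^\circ\cap(\R x\oplus U_1)$ has a vertex $\ell$ outside the line $\R x$. Let $\eta\neq0$ be the $U_1$-component of $\ell$, and choose $\theta\in U_1$ independent of $\eta$. Then $\ell$ is also a vertex of $Q=P^\circ\cap\Span(x,\eta,\theta)$. Write $W_\eps$ for the polygon corresponding to $\tau=\eps\theta$. We take $\eps>0$ small, so that $\tau$ is interior to $P^\circ$ and the hypothesis of Lemma~\ref{lem:rigid}(b) holds.

We first show that $|W_\eps|<|W_0|$. By symmetry $W_{-\eps}=-W_\eps$, and by convexity $W_0$ contains $\frac12(W_\eps+W_{-\eps})$. The latter polygon has area at least $|W_\eps|$ by the Brunn--Minkowski inequality. If $|W_\eps|\geq|W_0|$, it would therefore equal $W_0$. But then $\ell$ would be the midpoint of two distinct points of $Q$, which is impossible for a vertex.

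Let $\sigma$ be the path built from $W_\eps$, and let $a$ be its endpoint. We apply to $\sigma$ the inequality \eqref{eq:wulff} for the polygon $W_0$. Together with \eqref{eq:loop} for $W_\eps$, it gives
\[
2|W_\eps|+\eps\theta(a)=\len(\sigma)\geq2\sqrt{|W_0|\,|W_\eps|}>2|W_\eps|.
\]
Hence $\theta(a)\neq0$. For a geodesic $\gamma$ to $a$ with center $m$, we have
\[
\int_\gamma x\,d\theta=\int s\,d\mu_\theta(s)+m\,\theta(a).
\]
The left side depends only on $a$, because $\theta\in U_1$. Comparing with $\sigma$ and using Lemma~\ref{lem:rigid}(b), we again get $m=0$. By Lemma~\ref{lem:pinned}, there is a two-sided horofunction $f_\eps$ with $f_\eps\geq\eps\theta$ on $M$. Letting $\eps\to0$ and applying Lemma~\ref{lem:wall} completes the proof.\qed

\section{The Cartan group}\label{sec:cartan}

The Cartan group $G$ is the free nilpotent Lie group of rank $2$ and step $3$. Its layers have dimensions $2$, $1$, and $2$.

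\begin{prop}\label{prop:cartan}
The Cartan group has a disconnected horoball for every polyhedral norm.
\end{prop}

Here $M$ is not abelian, so we can no longer reorder excursions. Instead we will use a loop with central endpoint, which can be started anywhere, and blow up along a sequence of points converging to that endpoint.

Choose $x\in V_1^*$ which is not parallel to any edge of $P^\circ$, and complete it to a basis $x,y$. We use Section~\ref{sec:convex} with $\eta=y$ and $\tau=0$, so that $W=P^\circ$, and we scale $y$ so that $s_\pm=\pm1$. The function $w$ is even, concave, and piecewise linear, and $w(\pm1)=0$.

The values of $x$ and $y$ at the end of a path $\gamma$, together with
\[
z=\int_\gamma x\,dy,\qquad\omega=\int_\gamma x^2\,dy,\qquad\omega'=\int_\gamma xy\,dy,
\]
depend only on the endpoint and form global coordinates on $G$. This is the realization of $\g$ by the vector fields $\partial_x$ and $\partial_y+x\partial_z+x^2\partial_\omega+xy\,\partial_{\omega'}$ on $\R^5$. On $M$, the coordinates $y$, $z$, $\omega$ add under multiplication, and $\delta_t$ multiplies them by $t$, $t^2$, $t^3$.

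\subsection{A figure-eight}

For $\beta\in[0,1]$, put $k=1+\beta$ and $F(\xi)=\beta-k\xi^2$, so that $F(\pm1)=-1$. Define a polygonal path $\sigma$ as follows. The coordinate $x$ moves from $0$ to $1$, then to $-1$, and then back to $0$, while
\[
dy=-p_\pm'(F(x))\,dx\qquad\text{when }\pm\dot x>0.
\]
The covector $(p,s)=(p_\pm(F(x)),F(x))$ norms $\dot\sigma$. It varies continuously because $w(-1)=0$, and it satisfies
\begin{equation}\label{eq:adjoint}
dp=-F'(x)\,dy.
\end{equation}

\begin{lemma}
There is a $\beta\in(0,1)$ for which $\sigma$ is a closed curve in $V_1$.
\end{lemma}

\begin{proof}
The total change in $y$ is $\Delta(\beta)=-\int_{-1}^1w'(F(\xi))\,d\xi$. The function $w'$ is an odd, nonincreasing step function which is positive near $-1$. By dominated convergence, $\Delta$ is continuous. If $\beta=0$, then $F\leq0$, so $\Delta(0)<0$. If $\beta=1$, then $F$ pushes Lebesgue measure forward to $(2-2s)^{-1/2}\,ds$ on $[-1,1]$. This density is strictly increasing, so $\Delta(1)>0$.
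\end{proof}

Fix such a $\beta$, and let $J=\int_{-1}^1w(F(\xi))\,d\xi$. Since $F$ is even, $\int_\sigma x\,dy=0$. Integrating by parts gives $J=2k\int_{-1}^1\xi^2w'(F(\xi))\,d\xi=-2k\int_\sigma x^2\,dy$. Hence the length of $\sigma$ is
\[
L=J+\int_\sigma F(x)\,dy=\tfrac32J.
\]
Because $\sigma$ is closed and encloses zero signed area, its endpoint $a_0$ is central. We have $\omega(a_0)=-J/(2k)$. Starting the loop at another of its points, translated to the origin, conjugates the endpoint and so does not change it.

Let $x_0=\sqrt{\beta/k}\in(0,1)$, so that $F(\pm x_0)=0$. The loop crosses the line $x=-x_0$ once in each direction; see the right panel of Figure~\ref{fig:loops}. Starting at these two crossings and translating, we get loops $\sigma_+$ and $\sigma_-$ with endpoint $a_0$. We label them so that the last side of $\sigma_\pm$ lies in $\{\pm x\geq0\}$. Along both, the second coordinate of the covector is
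\[
\widetilde F(x)=F(x-x_0)=2kx_0x-kx^2.
\]

\subsection{Perturbing the endpoint}

\begin{lemma}\label{lem:submersion}
Let $v_1,\dots,v_N\in V_1$ be the successive sides of $\sigma_+$ or of $\sigma_-$. Then the map
\[
E(t_1,\dots,t_N)=\exp(t_1v_1)\cdots\exp(t_Nv_N)
\]
is a submersion at $(1,\dots,1)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the loop, parametrized by arc length, and let $g(t)$ be its lift. After right translation to the identity, the $i$th partial derivative of $E$ is $\Ad_{g(t)}v_i$, for any time $t$ on the $i$th side. Suppose that $\lambda\in\g^*$ annihilates all of these vectors. We must show that $\lambda=0$.

Define $Z\in V_2$ by $[v,v']=\det(v,v')Z$ for $v,v'\in V_1$. Define $\kappa(t)\in V_1^*$ and $h(t)\in\R$ by
\[
\kappa(t)(v)=\lambda(\Ad_{g(t)}v),\qquad h(t)=\lambda(\Ad_{g(t)}Z)=\lambda(Z)+\lambda([\gamma(t),Z]).
\]
Since $a_0$ is central, these are continuous functions on the closed loop. We may therefore forget the base point and regard the loop as a closed polygon with maximal sides. Adjacent sides point toward adjacent vertices of $P$, so they are linearly independent.

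Along each side, $\kappa$ annihilates the direction of that side. So $\kappa$ vanishes at every corner. Since $\dot\kappa(t)(v)=h(t)\det(\dot\gamma(t),v)$, the function $h$ has mean zero on every side. It is an affine function of the position $\gamma(t)$, so it takes opposite values at the two ends of every side.

Suppose that these values are nonzero. Then the linear part of $h$ has alternating nonzero signs on successive sides. Consider the half of $\sigma$ on which $x\geq0$. There the covector runs monotonically along the arc $\{s\leq\beta\}$ of $\partial W$, which omits the top vertex and crosses the bottom one. So the sides of this half point toward distinct successive vertices $q_1,q_2,\dots$ of $P$, and there are at least two of them. The other half of $\sigma$ uses the same directions. If there were at most three directions, then by the central symmetry of $P$, a functional vanishing on $q_1$ and positive on $q_2$ would be nonnegative on all sides. This is impossible for a closed loop. So there are at least four. But a linear functional cannot have alternating signs on four directions in cyclic order.

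Therefore $h$ vanishes at all corners. The corners are not collinear, so $\lambda$ vanishes on $Z$ and on $[V_1,Z]=V_3$. Then $\kappa$ is constant and equal to $\lambda|_{V_1}$. As it vanishes at the corners, $\lambda=0$.
\end{proof}

For $\eps>0$, let $a_\eps\in M$ be the point with coordinates
\[
y=-\eps,\qquad z=-x_0\eps,\qquad\omega=\omega(a_0),\qquad\omega'=\omega'(a_0).
\]

\begin{lemma}\label{lem:upper}
For each sign $\pm$ and all small $\eps$, there is a path with endpoint $a_\eps$ and length $L-2\beta\eps+O(\eps^2)$ whose last side lies in $\{\pm x\geq0\}$ and has length bounded away from zero.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:submersion} to $\sigma_\pm$ to find $t_i=1+O(\eps)$ with $E(t_1,\dots,t_N)=a_\eps$. The path with sides $t_iv_i$ has the required last side. To compute its length, let $p_0$ be the value of $p$ at the base point of $\sigma_\pm$, and consider the function $\Lambda=p_0x+2kx_0z-k\omega$ on $G$. Its value at the endpoint of a path is $\int p_0\,dx+\widetilde F(x)\,dy$.

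Increasing $t_i$ inserts a multiple of $v_i$ at a time $t$ on the $i$th side and translates the rest of the path. By \eqref{eq:adjoint}, the integral of $\widetilde F'(x)\,dy$ over the rest of the path is $p(t)-p_0$. So at $(1,\dots,1)$,
\[
\frac{\partial(\Lambda\circ E)}{\partial t_i}=p_0\,x(v_i)+\widetilde F(x(t))\,y(v_i)+(p(t)-p_0)\,x(v_i)=\norm{v_i},
\]
since $(p(t),\widetilde F(x(t)))$ norms $v_i$. It follows that
\[
\sum_it_i\norm{v_i}=L+\Lambda(a_\eps)-\Lambda(a_0)+O(\eps^2)=L-2kx_0^2\eps+O(\eps^2),
\]
and $kx_0^2=\beta$.
\end{proof}

\subsection{Blow-ups at the central point}

\begin{lemma}\label{lem:lower}
Fix $\rho>0$ and $u\in M$, and suppose that $\nu=1-\rho\,y(u)$ is positive. Then, as $\eps\to0$,
\[
|a_\eps\,\delta_{\rho\eps}u|\geq L-\beta\eps\left(\nu+\frac1\nu\right)+O(\eps^2).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be a geodesic to $a_\eps\,\delta_{\rho\eps}u$. Then
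\[
\int_\gamma dy=-\nu\eps,\qquad\int_\gamma x\,dy=-x_0\eps+O(\eps^2),\qquad\int_\gamma x^2\,dy=-\frac J{2k}+O(\eps^3).
\]
In particular, $x$ is not constant along $\gamma$ when $\eps$ is small. Write its range as $[m-r,m+r]$. The center $m$ stays bounded as $\eps\to0$, since the length of $\gamma$ does. Lemma~\ref{lem:calibration}, applied to the function $\xi\mapsto F((\xi-m)/r)$, gives
\[
\len(\gamma)\geq rJ+\frac B{r^2}-\beta\nu\eps,\qquad\text{where } B=-k\int_\gamma(x-m)^2\,dy.
\]
Expanding and then minimizing over $m$, we find
\[
B=\frac J2+k\eps(\nu m^2-2x_0m)+O(\eps^2)\geq\frac J2-\frac{\beta\eps}\nu+O(\eps^2).
\]
By the AM--GM inequality, $rJ+B/r^2\geq3(J^2B/4)^{1/3}$. The right side is increasing in $B$, and at $B=J/2$ it has value $L$ and derivative $1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cartan}]
Lemma~\ref{lem:upper} and the case $u=e$ of Lemma~\ref{lem:lower} show that
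\[
|a_\eps|=L-2\beta\eps+O(\eps^2).
\]
So both paths of Lemma~\ref{lem:upper} have length $|a_\eps|+o(\eps)$. For $\rho>0$, let $f_\rho$ be a limit of the functions $f_{a_\eps,\rho\eps}$ along a sequence $\eps\to0$. It is two-sided by Lemma~\ref{lem:twosided}. For $u\in M$ with $\rho\,y(u)<1$, Lemma~\ref{lem:lower} gives
\[
f_\rho(u)\geq-\frac\beta\rho\left(\nu+\frac1\nu-2\right)=-\frac{\beta\rho\,y(u)^2}{1-\rho\,y(u)}.
\]
For fixed $u$, this bound tends to $0$ with $\rho$. Now apply Lemma~\ref{lem:wall}.
\end{proof}

\section{Convexity of finitely generated nilpotent groups}

\subsection{Proof of Theorem B}

If $A$ is unipotent, then $\Z^n\rtimes_A\Z$ is a lattice in the nilpotent Lie group $\R^n\rtimes\R$ defined by $\log A$. Its Lie algebra has an abelian ideal of codimension one, and its derived algebra has dimension $\rank(\log A)=\rank(A-I)$. Both properties pass to the associated graded algebra. The stratified group of the free nilpotent group of rank $2$ and class $3$ is the Cartan group.

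Let $\Gamma$ be as in (i) or (ii), and let $S$ be any finite generating set. By Theorem~\ref{thm:pansu} and the remarks after it, the asymptotic cone of $(\Gamma,S)$ is one of these stratified groups with a polyhedral norm. It has a disconnected horoball by Proposition~\ref{prop:abelian} or Proposition~\ref{prop:cartan}. By Theorem A, the pair $(\Gamma,S)$ is not almost convex.

It remains to consider $\rank(A-I)\leq1$. If $A=I$, the group is abelian. Otherwise $(A-I)v=j\,\phi(v)\,e_1$, where $j\geq1$, the vector $e_1$ is primitive, and $\phi:\Z^n\to\Z$ is a surjection with $\phi(e_1)=0$. Extend $e_1$ to a basis of $\ker\phi$ and add a vector on which $\phi=1$. In this basis we see that
\[
\Z^n\rtimes_A\Z\cong\langle a,b,c\mid[a,b]=c^j,\ c\text{ central}\rangle\times\Z^{n-2}.
\]
The first factor is almost convex by \cite{SS}, so the product is almost convex by Section~\ref{sec:AC}.\qed

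\subsection{Proof of Theorem C}

Let $\Gamma$ be nilpotent of Hirsch length at most $5$, and let $\mathfrak n$ be the rational Malcev Lie algebra of a torsion-free subgroup of finite index. Then $\mathfrak n$ determines $\Gamma$ up to commensurability, and the Hirsch length of $[\Gamma,\Gamma]$ is $\dim[\mathfrak n,\mathfrak n]$.

Suppose that $\dim[\mathfrak n,\mathfrak n]\leq1$. The bracket is then given by a single alternating form over $\Q$, so $\Gamma$ is commensurable to $\Z^m$, to $H_3(\Z)\times\Z^m$, or to the five-dimensional Heisenberg group $H_5(\Z)$. These groups are almost convex by \cite{Can, Sha, Thi} and Section~\ref{sec:AC}.

Suppose that $\dim[\mathfrak n,\mathfrak n]\geq2$. We will show that $\g$ is covered by Proposition~\ref{prop:abelian} or Proposition~\ref{prop:cartan}. Theorem A then shows that no group commensurable to $\Gamma$ is almost convex. The possible dimensions of the layers of $\g$ are
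\[
(2,1,2),\qquad(3,2),\qquad(2,1,1),\qquad(3,1,1),\qquad(2,1,1,1).
\]
The first is the Cartan algebra. In the second case, the kernel of the bracket $\Lambda^2V_1\to V_2$ is a line. Since $\dim V_1=3$, this line is $\Lambda^2Y$ for a plane $Y\subset V_1$, and $Y\oplus V_2$ is an abelian ideal of codimension one.

In the last three cases, $V_2=\R Z$ and $V_3$ are lines, so $Y=\{v\in V_1\mid[v,Z]=0\}$ is a hyperplane. Choose $X\in V_1\setminus Y$. For $y,y'\in Y$, the Jacobi identity gives $[X,[y,y']]=0$. Since $[X,Z]\neq0$, we get $[y,y']=0$. It also gives $[y,[X,Z]]=0$, so $[Y,V_3]=0$. All other brackets in $Y\oplus V_2\oplus V_3\oplus V_4$ vanish because $V_2$ is a line and $V_5=\{0\}$. So this is an abelian ideal of codimension one.\qed

\subsection{Proof of Theorem D}

Fix $k$, and let $g_n,h_n\in B(n)$ satisfy $d_S(g_n,h_n)\leq k$. Fix $\eps\in(0,1)$. It suffices to show that every subsequence has a further subsequence along which $g_n$ and $h_n$ are joined in $B(n)$ by paths of length at most $5\eps n+o(n)$.

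Choose geodesics from the identity to $g_n$ and to $h_n$. After passing to a subsequence, their images under $\varphi_n$ converge to constant-speed geodesics $\gamma_1,\gamma_2:[0,1]\to G$ from $e$ to a common point $u$ with $|u|\leq1$. If $|u|<1$, then a geodesic from $g_n$ to $h_n$ lies in $B(n)$ for large $n$, and we are done.

Suppose that $|u|=1$, and let $u_i=\gamma_i(1-\eps)$. Choose $\lambda<1$ so close to $1$ that $d(u_i,\delta_\lambda u_i)<\eps/2$ for $i=1,2$. Go from $u_1$ to $\delta_\lambda u_1$ by a geodesic, follow $\delta_\lambda\gamma_1$ to $\delta_\lambda u$, follow $\delta_\lambda\gamma_2$ backward to $\delta_\lambda u_2$, and go to $u_2$ by a geodesic. This path has length at most $3\eps$ and lies in the ball of radius $R=\max\{\lambda,1-\eps/2\}<1$ about $e$.

Divide the path into finitely many arcs of length less than $(1-R)/2$, and approximate the division points by points of $\Gamma$ using $\varphi_n$. For $u_1$ and $u_2$, use points on the two chosen geodesics. Joining consecutive points by geodesics gives a path of length at most $3\eps n+o(n)$, which lies in $B(n)$ for large $n$. We complete it by the final segments of the chosen geodesics, each of length $\eps n+o(n)$.\qed

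\bigskip

Our examples do not decide which nilpotent groups are almost convex in general. In Hirsch length $6$, for instance, our arguments do not cover the free nilpotent group of rank $3$ and class $2$, or the group of $4\times4$ upper unitriangular integer matrices.

\begin{question}
Is there an almost convex torsion-free nilpotent group of class at least $3$? Which stratified groups admit a polyhedral norm for which all horoballs are connected?
\end{question}

\end{document}
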